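\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}

\begin{document}
\title[The number of tiles in Alpern's Lemma]
{The optimal number of tiles in Alpern's Lemma for $\R^d$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kra, Quas and \c Sahin found $d+1$ rectangles whose translates measurably tile the orbits of every free, measure preserving $\R^d$ action, and conjectured that $d$ rectangles cannot do this. We prove the conjecture in every dimension, showing that no action of completely positive entropy can be tiled by $d$ rectangles. The proof rests on a rigidity theorem for local rearrangements of tilings by few rectangles, which we obtain by induction on the dimension, using level sets of additive height functions.
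\end{abstract}
\maketitle

\section{Introduction}

By the Ambrose--Kakutani Theorem \cite{AK}, a free measure preserving flow can be represented as a flow under a function. Rudolph \cite{R1} showed that the function can be made to take only two values, so that two intervals suffice to tile the orbits of any such flow. He later tiled the orbits of every free $\R^d$ action with $2^d$ rectangles \cite{R2}, and asked whether so many are needed. The discrete counterparts of these results are Alpern's multiple tower theorem \cite{Alpern} and its extensions to $\Z^d$ by Prikhodko \cite{Prikhodko} and \c Sahin \cite{Sahin}. In the discrete setting, two rectangles are enough whatever the dimension.

Kra, Quas and \c Sahin \cite{KQS} lowered Rudolph's $2^d$ to $d+1$. They also proved that this is best possible for $d=2$, by classifying the invariant measures on tilings of the plane by two incommensurable rectangles and showing that all of them have entropy zero. They conjectured that $d+1$ is best possible for every $d$. Subsequent work has treated Borel flows \cite{Sl1,Sl2} and boxes with integer sides \cite{CM,CT}. To our knowledge, the conjecture has remained open for every $d\ge3$, and no lower bound growing with $d$ has been proved.

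In this paper we prove the conjecture. The planar argument cannot be followed directly, since tilings of $\R^3$ by three rectangles can already have positive entropy (see Section~\ref{subsec:directions}). We show instead that with at most $d$ rectangles there is one coordinate direction in which the positions of the faces carry no entropy. We now state the results and describe the plan of the paper.

\subsection{Tiling orbits with $d$ rectangles}
A \emph{rectangle} in $\R^d$ is a $d$-dimensional rectangular box. For a finite set $\CT$ of rectangles, $Y_\CT$ is the space of tilings of $\R^d$ by translates of members of $\CT$, on which $\R^d$ acts by translation. As in \cite{KQS}, a probability measure preserving $\R^d$ action is \emph{$\CT$-tileable} if it admits a measurable equivariant map to $Y_\CT$. The action has \emph{completely positive entropy} if every non-trivial finite partition has positive entropy under the subaction of every lattice in $\R^d$. (By Abramov's formula, it is equivalent to ask this of $\Z^d$ alone.)

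Our main result is:

\begin{thm}\label{thm:main}
Let $d\ge1$ and let $\CT$ be a set of at most $d$ rectangles in $\R^d$, not necessarily parallel to one another. Then no $\R^d$ action of completely positive entropy is $\CT$-tileable.
\end{thm}

The translation action on the Poisson point process is free, and it has completely positive entropy because each of its lattice subactions is a Bernoulli shift. On the other hand, \cite[Theorem 1.1]{KQS} provides a set $\CT$ of $d+1$ rectangles such that every free, probability measure preserving $\R^d$ action is $\CT$-tileable. Thus:

\begin{cor}\label{cor:sharp}
For every $d\ge1$, the least size of a set $\CT$ of rectangles for which every free, probability measure preserving $\R^d$ action is $\CT$-tileable is exactly $d+1$. A single action, the Poisson process, fails to be tileable by every smaller set.
\end{cor}

\subsection{Structure of tilings with few tiles}
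Call $\CT$ \emph{reduced} if its members are parallel to the axes and if, in each coordinate direction, any two of their side lengths are either equal or incommensurable. Theorem~\ref{thm:main} is easily reduced to this case, where we prove:

\begin{thm}\label{thm:walls}
Let $\CT$ be a reduced set of $k$ rectangles in $\R^d$. There is a set $J$ of at most $k-1$ coordinate directions with the following property. Let $\nu$ be an invariant probability measure on $Y_\CT$ that is ergodic in each coordinate direction. Then for $\nu$-almost every $y$, every $y'\in Y_\CT$ differing from $y$ in finitely many tiles, every $x\in\R^d$ and every $i\notin J$, the tiles of $y$ and $y'$ containing $x$ have the same projection to the $i$th axis.
\end{thm}

The main tool is a way of discarding one dimension and at least one tile at the same time. We apply an additive function to one coordinate, chosen so that it flattens the tiles of one side length and leaves all other lengths positive, and we pass to a level set. In Section~\ref{sec:measures} we show that, almost surely, the resulting \emph{sections} are tilings, as are the sections of sections, and so on. In Section~\ref{sec:rigidity} we prove Theorem~\ref{thm:walls} by an induction that compares two sections in the same direction. In Section~\ref{sec:entropy} we count boundary configurations and deduce Theorem~\ref{thm:main}.

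Several ingredients have a history. The use of zero entropy as the obstruction comes from the planar case in \cite{KQS}, where a related argument of Ryzhikov for $\Z^2$ towers is also described. Measuring rectangles by products of additive functions is the standard proof of Dehn's theorem \cite{Dehn}, and height functions for tilings go back to Conway, Lagarias and Thurston (see \cite{Thurston}, and \cite{Kenyon} for rectangles). Our counting condition on sets of tiles was suggested by the splitting theorem of Lovitz and Petrov \cite{LP}, by which a minimal linear dependence among product tensors that is non-trivial in each of $d$ factors has at least $d+2$ terms. We do not use that theorem in the proof.

\section{Invariant measures on tilings by rectangles}\label{sec:measures}

\subsection{Reduction to coherent tilings}\label{subsec:reduction}
We write $y-v$ for the translate of a tiling $y$ by $-v$. An invariant measure is \emph{ergodic in direction $v$} if it is ergodic for the translations by real multiples of $v$. We first dispose of rectangles that are not parallel.

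\begin{lem}\label{lem:parallel}
Let $\nu$ be an invariant probability measure on $Y_\CT$ that is ergodic in every direction. Then all rectangles that occur with positive probability have the same $d$ edge directions.
\end{lem}

\begin{proof}
Let $v$ be an edge direction of a member of $\CT$. In any tiling, almost every line parallel to $v$ misses all faces of codimension two and all facets parallel to $v$. Such a line passes from one tile to the next at a point in the relative interior of a facet of each, and these two facets lie in the same hyperplane. A tile has an edge parallel to $v$ exactly when the facets through which the line crosses it are perpendicular to $v$. Hence either all the tiles on the line have such an edge or none do.

By Fubini's theorem, the event that the tile at the origin has an edge parallel to $v$ is therefore invariant, up to null sets, under translations parallel to $v$. So it has probability $0$ or $1$, and the lemma follows.
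\end{proof}

From now on rectangles are parallel to the axes and half-open, $\tau=\prod_i[\tau_i^-,\tau_i^+)$, so that tilings are partitions. We call $[\tau_i^-,\tau_i^+)$ the \emph{$i$-side} of $\tau$, and its length the \emph{$i$-length}.

Given $\CT$, choose in each direction a common divisor for each commensurability class of side lengths. Cutting every tile into congruent pieces with these divisors as side lengths defines an equivariant map $Y_\CT\to Y_{\CT'}$, where $\CT'$ is reduced and $|\CT'|\le|\CT|$. Thus we may work with reduced sets.

\begin{notation*}
Fix a reduced set $\CT$. Let $\Lambda_i$ be the set of its $i$-lengths and let $\Gamma_i\subset\R$ be the countable group they generate. For $D\subset\{1,\dots,d\}$, let $Y_D$ be the space of tilings of $\R^D$ by rectangles whose $i$-lengths lie in $\Lambda_i$ for all $i\in D$. The set of $i$-lengths occurring in $y\in Y_D$ is $\Lambda_i(y)$. When a direction $i$ is understood, we write points of $\R^D$ as $(u,z)$ with $u\in\R$ and $z\in\R^{D\setminus\{i\}}$, and we call $\R\times\{z\}$ the \emph{line over $z$}.
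\end{notation*}

A tiling in $Y_D$ is \emph{coherent} if $\tau_i^--\rho_i^-\in\Gamma_i$ for all of its tiles $\tau,\rho$ and all $i\in D$.

\begin{lem}\label{lem:coherent}
If an invariant probability measure on $Y_\CT$ is ergodic in each coordinate direction, then almost every tiling is coherent.
\end{lem}

\begin{proof}
Fix $i$. The endpoints of the $i$-sides of the tiles on the line over $z$ lie in a single coset of $\Gamma_i$. Suppose that $\|z-z'\|_\infty$ is less than every side length. The event that $z$ and $z'$ give the same coset is invariant under translations in direction $i$. It contains the event that $(0,z)$ and $(0,z')$ lie in the same tile. The latter has positive probability, since a definite proportion of the points of each tile remain in it after translation by $(0,z'-z)$. So the two cosets agree almost surely.

It follows that almost surely all rational $z$ give the same coset. Every tile meets the line over some rational $z$, and this completes the proof.
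\end{proof}

\subsection{Sections and regular tilings}

\begin{lem}\label{lem:additive}
Let $\Lambda$ be a finite set of at least two pairwise incommensurable positive numbers. There are additive functions $s,t\colon\R\to\R$ with $s(u)+t(u)=u$ such that each is non-negative on $\Lambda$ and vanishes at exactly one element of $\Lambda$.
\end{lem}

\begin{proof}
The $\Q$-linear maps $\theta$ from the rational span of $\Lambda$ to $\R$ form a real vector space. For distinct $\lambda,\lambda'\in\Lambda$, the equation $\theta(\lambda)/\lambda=\theta(\lambda')/\lambda'$ defines a proper subspace. Choose $\theta$ outside all of these subspaces and extend it $\Q$-linearly to $\R$. If $r_0$ and $r_1$ are the least and greatest of the ratios $\theta(\lambda)/\lambda$, take $s(u)=(\theta(u)-r_0u)/(r_1-r_0)$ and $t(u)=u-s(u)$.
\end{proof}

Fix such a pair for every $\Lambda\subset\Lambda_i$ with $|\Lambda|\ge2$, and let $\CS_i$ be the finite set of functions so chosen. The two distinct elements of $\Lambda$ at which $s$ and $t$ vanish are its \emph{extreme lengths}.

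We say that $s\in\CS_i$ is \emph{admissible} for $y\in Y_D$ if it is non-negative, and not identically zero, on $\Lambda_i(y)$. In this case we define the \emph{height}
\[
h_s(x)=s(\tau_i^-)+(x_i-\tau_i^-)\frac{s(\lambda)}{\lambda},
\]
where $\tau$ is the tile containing $x$ and $\lambda$ is its $i$-length. The height is continuous and non-decreasing on every line in direction $i$.

For $c\in\R$, the \emph{section} $y^{s,c}$ consists of the projections to $\R^{D\setminus\{i\}}$ of the tiles $\tau$ with $s(\tau_i^-)\le c<s(\tau_i^+)$. Since the height is monotone on lines, these projections are disjoint. They cover $z$ whenever $h_s$ maps the line over $z$ onto $\R$. Tiles whose $i$-length is annihilated by $s$ appear in no section.

\begin{definition}\label{def:regular}
If $|D|\le1$, every tiling in $Y_D$ is \emph{regular}. If $|D|\ge2$, then $y\in Y_D$ is \emph{regular} if for every $i\in D$ and every admissible $s\in\CS_i$, the section $y^{s,c}$ is a regular tiling of $\R^{D\setminus\{i\}}$ for Lebesgue almost every $c$.
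\end{definition}

In particular, if $|D|\ge2$ and $y$ is regular, then an admissible height maps every line in its direction onto $\R$.

\subsection{Almost every tiling is regular}

\begin{prop}\label{prop:regular}
Let $\nu$ be an invariant probability measure on $Y_D$ for which almost every tiling is coherent. Then almost every tiling is regular.
\end{prop}

\begin{proof}
We use induction on $|D|$, and may suppose $|D|\ge2$. Fix $i\in D$ and $s\in\CS_i$. The tilings for which $s$ is admissible form an invariant set, and by conditioning we may assume that it has full measure. Put
\[
H(y,x)=h_s(x)-h_s(0),\qquad \Sigma(y,c)=y^{s,\,h_s(0)+c},
\]
and let $f(y)=s(\lambda)/\lambda$, where $\lambda$ is the $i$-length of the tile at the origin. On coherent tilings, $H$ and $\Sigma$ depend only on the values of $s$ on the countable group $\Gamma_i$, so they are jointly measurable. For $v=(u,z)$, additivity gives
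\begin{equation}\label{eq:cocycle}
\begin{split}
H(y-v,x)&=H(y,x+v)-H(y,v),\\
\Sigma(y-v,c)&=\Sigma(y,c+H(y,v))-z.
\end{split}
\end{equation}
In particular, for fixed $z$, the difference $H(y,(L,z))-H(y,(L,0))$ has a distribution that does not depend on $L$. Hence
\begin{equation}\label{eq:tight}
\frac{H(y,(L,z))-H(y,(L,0))}{L}\longrightarrow0\quad\text{in measure as }L\to\infty.
\end{equation}

We first show that the sections are tilings. The derivative of $H(y,(u,0))$ in $u$ is $f(y-(u,0))$. By the ergodic theorem, $H(y,(L,0))/L$ converges almost surely, as $L\to\pm\infty$, to the conditional expectation $\kappa(y)$ of $f$ on the sets invariant in direction $i$. By \eqref{eq:cocycle} and \eqref{eq:tight}, $\kappa$ is invariant under all translations. On the invariant set $\{\kappa=0\}$ the non-negative function $f$ vanishes almost everywhere, and so by Fubini's theorem $s$ vanishes on $\Lambda_i(y)$ for almost every $y$ in this set. Since $s$ is admissible, $\kappa>0$ almost surely.

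Thus for almost every $y$, the height maps almost every line onto $\R$, and every section covers almost all of $\R^{D\setminus\{i\}}$. A locally finite union of half-open rectangles that has full measure contains every point, as one sees by approaching the point from its upper orthant. So every section of such a $y$ is a tiling, and it is clearly coherent.

Next we show that the image $\nu'$ of the finite measure $f\,d\nu$ under $y\mapsto\Sigma(y,0)$ is invariant. Let $\Phi$ be a bounded Borel function on $Y_{D\setminus\{i\}}$ and fix $z$. We make the substitution $c=H(y,(u,0))$ in the first line below and $c=H(y,(u,z))$ in the second. By \eqref{eq:cocycle} and the invariance of $\nu$,
\begin{align}
\int\Phi(\,\cdot-z)\,d\nu'
&=\int\frac1L\int_{0}^{H(y,(L,0))}\Phi(\Sigma(y,c)-z)\,dc\,d\nu(y),\label{eq:first}\\
\int\Phi\,d\nu'
&=\int\frac1L\int_{H(y,(0,z))}^{H(y,(L,z))}\Phi(\Sigma(y,c)-z)\,dc\,d\nu(y).\notag
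\end{align}
The two inner averages are uniformly bounded, and by \eqref{eq:tight} their difference tends to $0$ in measure as $L\to\infty$. Hence the left-hand sides are equal, and $\nu'$ is invariant.

By the inductive hypothesis, the tilings in $Y_{D\setminus\{i\}}$ that are not regular lie in a Borel set of $\nu'$-measure zero. Let $\Phi$ be its indicator function and apply \eqref{eq:first} with $z=0$, for all non-zero integers $L$. Since $H(y,(L,0))\to\pm\infty$ as $L\to\pm\infty$, we find that for almost every $y$, the section $\Sigma(y,c)$ is regular for almost every $c$. There are only finitely many pairs $(i,s)$, so the proposition follows.
\end{proof}

\section{The structure of regular tilings}\label{sec:rigidity}

\subsection{Types and separated collections}
Tiles that cannot be exchanged in a tiling may become exchangeable in one of its sections. To carry out an induction we therefore group tiles together, and forget the directions in which the members of a group differ.

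\begin{definition}
A \emph{type} $a$ in $\R^D$ consists of a set $I_a\subset D$ of \emph{free directions} and a prescribed length $\lambda_i(a)\in\Lambda_i$ for each $i\in D\setminus I_a$. A rectangle \emph{fits} $a$ if it has all the prescribed lengths. Given a finite collection $\CA$ of types, an \emph{$\CA$-tiling} is an element of $Y_D$ in which each tile is labeled by a type in $\CA$ that it fits.

For a non-empty set $F\subset\CA$, let $I(F)$ be the set of directions that are free for some member of $F$, or in which two members of $F$ prescribe different lengths. For $i\notin I(F)$ we write $\lambda_i(F)$ for the common prescribed length. The \emph{weight} and \emph{surplus} of $F$ are
\[
w(F)=\sum_{a\in F}(|I_a|+1),\qquad \sigma(F)=|I(F)|-w(F).
\]
The collection $\CA$ is \emph{separated} if $\sigma(F)\ge0$ whenever $|F|\ge2$. A set $F$ is \emph{critical} if $\sigma(F)=0$.
\end{definition}

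A single type has surplus $-1$, so critical sets have at least two members. When there are no free directions, separation means that any $n\ge2$ tiles vary in at least $n$ directions. The goal of this section is:

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\CA$ be separated. Let $y$ and $y'$ be $\CA$-tilings of $\R^D$ that share all but finitely many labeled tiles, and suppose that one of them is regular. Then for every $x\in\R^D$, the tiles of $y$ and $y'$ containing $x$ have the same type $a$, and they have the same $i$-side for every $i\notin I_a$.
\end{thm}

\subsection{Critical sets}
In this subsection $\CA$ is separated and has at least two members. Set
\[
E=I(\CA)\setminus\bigcup_{a\in\CA}I_a .
\]
For $i\in E$ every type prescribes an $i$-length, and at least two different lengths are prescribed. The \emph{extreme lengths in direction $i$} are those of the set $\{\lambda_i(a):a\in\CA\}$.

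\begin{lem}\label{lem:surplus}
Let $F,G\subset\CA$ be non-empty.
\begin{enumerate}
\item If $F\cap G\ne\emptyset$, then $\sigma(F\cup G)\le\sigma(F)+\sigma(G)+1$. If moreover $F$ and $G$ are critical, then $F\cup G$ is critical unless $F\cap G$ is a single type $a$ and $I(F)\cap I(G)=I_a$.
\item If $E\subset I(F)$, then $\sigma(F)\ge|\CA\setminus F|$. In particular $E\ne\emptyset$, and $E\not\subset I(F)$ for every critical set $F\neq\CA$.
\end{enumerate}
\end{lem}

\begin{proof}
If $F$ and $G$ intersect, then
\begin{equation}\label{eq:lattice}
I(F\cup G)=I(F)\cup I(G)\quad\text{and}\quad I(F\cap G)\subset I(F)\cap I(G).
\end{equation}
Hence $\sigma(F\cup G)=\sigma(F)+\sigma(G)+w(F\cap G)-|I(F)\cap I(G)|$. We also have
\[
|I(F)\cap I(G)|\ge|I(F\cap G)|\ge w(F\cap G)-1,
\]
with equality throughout only in the exceptional case described in (1). Since $\CA$ is separated, this proves (1).

If $E\subset I(F)$, then $I(\CA)\subset I(F)\cup\bigcup_{a\notin F}I_a$, and so $0\le\sigma(\CA)\le\sigma(F)-|\CA\setminus F|$. Taking $F$ to be a single type shows that $E\neq\emptyset$.
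\end{proof}

A failure of Theorem~\ref{thm:rigid} will produce critical sets in every direction of $E$. The next lemma says that they cannot all exist.

\begin{lem}[Critical Sets]\label{lem:critical}
Let $a,b\in\CA$ be distinct. It is impossible for both of the following to hold for every $i\in E$.
\begin{enumerate}
\item[(A)] If $\lambda$ is an extreme length in direction $i$ other than $\lambda_i(a)$ and $\lambda_i(b)$, then there is a critical set $F$ with $a,b\in F$ and $i\in I(F)$, no member of which has $i$-length $\lambda$.
\item[(B)] If $\lambda_i(a)$ and $\lambda_i(b)$ are the two extreme lengths, then there are critical sets $R_i\ni a$ and $R_i'\ni b$ with $i\in I(R_i)\cap I(R_i')$, such that no member of $R_i$ has $i$-length $\lambda_i(b)$ and no member of $R'_i$ has $i$-length $\lambda_i(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that they do hold. We first show that no critical set other than $\CA$ contains both $a$ and $b$. Otherwise, let $G$ be maximal among such sets, and use Lemma~\ref{lem:surplus}(2) to pick $i\in E\setminus I(G)$. Some extreme length $\lambda$ differs from $\lambda_i(G)$, and (A) gives a corresponding set $F$. As $F\cap G$ contains two types, $F\cup G$ is critical. It omits the types of $i$-length $\lambda$, so it is not $\CA$. It is larger than $G$ because $i\in I(F)$. This contradicts maximality.

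By (A) it follows that for every $i\in E$, the lengths $\lambda_i(a)$ and $\lambda_i(b)$ are the two extreme ones. So (B) provides $R_i$ and $R'_i$ for every $i\in E$. Starting from the sets $R_i$, repeatedly replace two sets by their union whenever this union is critical. The process ends with critical sets $P_1,\dots,P_m$, which we call the \emph{petals} of $a$. They contain $a$ but not $b$, and each $R_i$ lies in one of them. By Lemma~\ref{lem:surplus}(1), distinct petals meet only in $a$, and no direction of $E$ belongs to $I(P_\alpha)$ for two values of $\alpha$. Form the petals $P'_1,\dots,P'_{m'}$ of $b$ from the $R_i'$ in the same way.

Let $P=\bigcup_\alpha P_\alpha=\bigcup_{i\in E}R_i$. Then $E\subset I(P)$, and the two parts of Lemma~\ref{lem:surplus} give
\begin{equation}\label{eq:petals}
|\CA\setminus P|\le\sigma(P)\le m-1 .
\end{equation}

We claim that at most one petal of $b$ meets $P$. Suppose that $e\in P\cap P'_\beta$, and choose $i$ and $\alpha$ with $e\in R_i\subset P_\alpha$. Then $i\in I(P_\alpha)$, and also $i\in I(P'_\beta)$ because $\lambda_i(e)\ne\lambda_i(b)$. Moreover, for each $j\in E$ the length $\lambda_j(e)$ differs from at least one of $\lambda_j(a)$ and $\lambda_j(b)$. Thus
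\begin{equation}\label{eq:meet}
E\cap I(P_\alpha)\cap I(P'_\beta)\ne\emptyset
\quad\text{and}\quad
E\subset I(P_\alpha)\cup I(P'_\beta).
\end{equation}
If a second petal $P'_\gamma$ meets $P$, then \eqref{eq:meet} also holds for some pair $(\tilde\alpha,\gamma)$. A direction in $E\cap I(P_{\tilde\alpha})\cap I(P'_\gamma)$ is not in $I(P'_\beta)$, so it lies in $I(P_\alpha)$. This forces $\tilde\alpha=\alpha$. But then $E\setminus I(P_\alpha)$ is contained in both $I(P'_\beta)$ and $I(P'_\gamma)$, and so is empty. Since $P_\alpha$ is critical and omits $b$, this contradicts Lemma~\ref{lem:surplus}(2), proving the claim.

Hence $\CA\setminus P$ contains $b$, together with a further type from each of at least $m'-1$ petals of $b$. These types are distinct, so \eqref{eq:petals} gives $m'\le m-1$. By symmetry $m\le m'-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
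We use induction on $|D|$. Discard the types that occur in neither tiling; the collection remains separated.

It is enough to show that every point has the same type in $y$ and $y'$. Indeed, suppose this is so, let $x$ have type $a$, and let $i\notin I_a$. On the line through $x$ in direction $i$, consider the maximal interval of points of type $a$ that contains $x$. Each tiling divides it into intervals of length $\lambda_i(a)$. The two subdivisions have an endpoint in common, namely the lower end of the interval if there is one, and a point far down the line otherwise. So they coincide.

This settles the case $|\CA|=1$, and with it the case $|D|\le1$, since a separated collection with at least two members has $|D|\ge|\CA|$. We now assume that the types disagree somewhere, and reach a contradiction by verifying (A) and (B) of Lemma~\ref{lem:critical}.

\subsubsection{The first disagreement}
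The points at which the types disagree form a finite union of half-open rectangles, which has a lexicographically least point $x$. Let $\tau\in y$ and $\tau'\in y'$ be the tiles containing $x$, and let $a\ne b$ be their types.

For the rest of the proof fix $i\in E$, and write $x=(x_i,z_0)$. We claim that
\begin{equation}\label{eq:start}
\tau_i^-={\tau'_i}^-=x_i .
\end{equation}
The two tilings agree far down the line over $z_0$, so there is a largest $p\le x_i$ at which a tile of each begins on this line. If $p<x_i$, these two tiles have the same type, by the choice of $x$. As $i$ is free for no type, they also end at the same point, which lies beyond $x_i$ by the maximality of $p$. Then $x$ has the same type in both tilings. So $p=x_i$, as claimed.

\subsubsection{Applying the inductive hypothesis}
Let $s,t$ be the functions chosen for the set $\{\lambda_i(e):e\in\CA\}=\Lambda_i(y)\cup\Lambda_i(y')$. Write $h_s,h_t$ for the heights in $y$ and $h'_s,h'_t$ for those in $y'$. The functions $h_s$ and $h'_s$ are monotone on lines and agree outside a bounded set. One of them is non-constant on some line, and hence so is the other. Thus $s$ is admissible for both tilings. Since one tiling is regular, both $h_s$ and $h_s'$ map every line onto $\R$. The same applies to $t$.

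Call $c$ \emph{generic} for $s$ if it is not the value of $s$ at an endpoint of an $i$-side in either tiling, and if the section at level $c$ of the regular tiling is regular. Almost every $c$ is generic. For such $c$, the sections $y^{s,c}$ and $(y')^{s,c}$ are tilings that share all but finitely many tiles. Their tiles come from types in
\[
\CA_s=\{e\in\CA: s(\lambda_i(e))>0\}.
\]

Since $i\in E$ and $\CA$ is separated, every non-empty $F\subset\CA$ satisfies
\begin{equation}\label{eq:slack}
|I(F)\setminus\{i\}|\ge w(F)-1 .
\end{equation}
Call $F$ \emph{tight} if equality holds. Single types are tight, and a larger set is tight exactly when it is critical and $i\in I(F)$. If tight sets $F$ and $G$ intersect, then by \eqref{eq:lattice} and \eqref{eq:slack},
\[
|I(F\cup G)\setminus\{i\}|\le(w(F)-1)+(w(G)-1)-(w(F\cap G)-1),
\]
so $F\cup G$ is tight. Therefore the maximal tight subsets of $\CA_s$ partition it. We call them \emph{$s$-blocks}.

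Regard an $s$-block $B$ as a type in $\R^{D\setminus\{i\}}$, with free directions $I(B)\setminus\{i\}$ and prescribed lengths $\lambda_m(B)$ in the other directions. The weight of this type is $w(B)$. If $U$ is a union of two or more $s$-blocks, then $U$ is not tight, so $|I(U)\setminus\{i\}|\ge w(U)$. This says that the $s$-blocks form a separated collection. Labeling the tiles of the sections by blocks and applying the inductive hypothesis, we obtain:

\begin{enumerate}
\item[$(*)$] For generic $c$ and every $z$, the tiles of $y^{s,c}$ and $(y')^{s,c}$ containing $z$ come from types in the same $s$-block $B$, and they have the same $m$-side for every $m\notin I(B)\cup\{i\}$.
\end{enumerate}
We define $\CA_t$ and the $t$-blocks in the same way, and $(*)$ holds for $t$ as well.

\subsubsection{Verification of \textup{(A)}}
Let $\lambda$ be an extreme length other than $\lambda_i(a)$ and $\lambda_i(b)$, say $s(\lambda)=0$. Then $a,b\in\CA_s$. By \eqref{eq:start}, for generic $c$ slightly larger than $s(x_i)$, the projections of $\tau$ and $\tau'$ belong to $y^{s,c}$ and $(y')^{s,c}$ respectively. Both contain $z_0$. By $(*)$, the types $a$ and $b$ lie in one $s$-block, and this block has the properties required in (A).

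\subsubsection{Verification of \textup{(B)}}
Suppose that $\lambda_i(a)$ and $\lambda_i(b)$ are the two extreme lengths, say $s(\lambda_i(a))=0$ and $t(\lambda_i(b))=0$. We show that the $t$-block containing $a$ is not $\{a\}$, so that it can serve as $R_i$. Interchanging $(y,a,s)$ with $(y',b,t)$ then shows that the $s$-block containing $b$ can serve as $R'_i$. Assume to the contrary that $\{a\}$ is a $t$-block. We construct a bounded set with two incompatible dissections.

Choose $c$ generic for $s$ and $c'$ generic for $t$ with
\[
0<c-s(x_i)<\lambda_i(b),\qquad 0<c'-t(x_i)<\lambda_i(a),
\]
and put $u_*=c+c'$. Since $h_s(u,z)+h_t(u,z)=u$, we may define
\[
\Omega=\{z: h_s(u_*,z)<c\}=\{z:h_t(u_*,z)>c'\}.
\]
As $c$ is generic, there is exactly one $u$ with $h_s(u,z)=c$, and it depends only on the tile of $y^{s,c}$ containing $z$. We have $z\in\Omega$ exactly when this $u$ exceeds $u_*$. Thus $\Omega$ is a union of tiles of $y^{s,c}$. By the second description, it is also a union of tiles of $y^{t,c'}$. Define $\Omega'$ from $y'$ in the same way, and let
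\[
W=\Omega\setminus\Omega'.
\]

The set $W$ is bounded, because the heights of $y$ and $y'$ agree outside a bounded set. It also contains $z_0$. Indeed,
\[
u_*=x_i+(c-s(x_i))+(c'-t(x_i)).
\]
On the line over $z_0$, the height $h_t$ has slope $1$ in $\tau$ and reaches $c'$ at $x_i+c'-t(x_i)<u_*$, so $z_0\in\Omega$. Likewise $h'_s$ has slope $1$ in $\tau'$ and reaches $c$ at $x_i+c-s(x_i)<u_*$, so $z_0\notin\Omega'$.

Intersecting the tiles of $y^{s,c}$ inside $\Omega$ with the tiles of $(y')^{s,c}$ outside $\Omega'$ dissects $W$ into finitely many rectangles. By $(*)$, each of them fits an $s$-block. Using $t$ and $c'$ instead gives a second dissection of $W$, into rectangles fitting $t$-blocks. In the second dissection the piece containing $z_0$ fits $\{a\}$, as it lies in the projection of $\tau$.

Since $a\notin\CA_s$, no block other than $\{a\}$ contains $a$. Take all the other $s$-blocks and $t$-blocks, and merge those that intersect. This gives disjoint tight sets $C_1,\dots,C_r$, none containing $a$. Put
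\[
N_j=I(C_j\cup\{a\})\setminus\bigl(I(C_j)\cup I_a\cup\{i\}\bigr).
\]
For $m\in N_j$, the lengths $\lambda_m(C_j)$ and $\lambda_m(a)$ are both defined and are different, hence incommensurable. Let $K\subset\{1,\dots,r\}$ be non-empty and let $C=\bigcup_{j\in K}C_j$. By \eqref{eq:lattice}, $I(C\cup\{a\})=\bigcup_{j\in K}I(C_j\cup\{a\})$. Using \eqref{eq:slack} and the tightness of the $C_j$,
\begin{align*}
\Bigl|\bigcup_{j\in K}N_j\Bigr|
&\ge|I(C\cup\{a\})\setminus\{i\}|-|I_a|-\sum_{j\in K}|I(C_j)\setminus\{i\}|\\
&\ge\bigl(w(C)+|I_a|\bigr)-|I_a|-\sum_{j\in K}\bigl(w(C_j)-1\bigr)=|K|.
\end{align*}
By Hall's marriage theorem there are distinct directions $m_j\in N_j$, for $1\le j\le r$.

For $m=m_j$, choose an additive function $\phi_m\colon\R\to\R$ with $\phi_m(\lambda_m(C_j))=0$ and $\phi_m(\lambda_m(a))=1$. For the remaining $m\in D\setminus\{i\}$, let $\phi_m$ be the identity. For a rectangle $\rho\subset\R^{D\setminus\{i\}}$ set
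\[
\Delta(\rho)=\prod_{m\in D\setminus\{i\}}\phi_m(\rho_m^+-\rho_m^-).
\]
This quantity is additive when a rectangle is cut along a grid. Passing to a common refinement, we see that it has the same sum over the two dissections of $W$.

A rectangle fitting a block contained in $C_j$ has $m_j$-length $\lambda_{m_j}(C_j)$, and so has $\Delta=0$. A rectangle fitting $\{a\}$ has $\Delta>0$. Hence the sum over the first dissection is zero, while the sum over the second is positive. This contradiction establishes (B).

Since $i\in E$ was arbitrary, we have contradicted Lemma~\ref{lem:critical}, and Theorem~\ref{thm:rigid} is proved.\qed

\subsection{Rigid directions}\label{subsec:directions}
Any set of tiles can be grouped into a separated collection, at the cost of fewer than one free direction per tile.

\begin{cor}\label{cor:directions}
Let $\CT$ be a reduced set of $k$ rectangles. There is a set $J$ of at most $k-1$ directions such that whenever $y\in Y_\CT$ is regular and $y'\in Y_\CT$ differs from $y$ in finitely many tiles, the tiles of $y$ and $y'$ containing any given point have the same $i$-side for all $i\notin J$.
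\end{cor}

\begin{proof}
Begin with the $k$ rectangles as types without free directions, so that the total weight is $k$. If some set $F$ of at least two types has $\sigma(F)<0$, replace it by one type with free directions $I(F)$ and lengths $\lambda_i(F)$ for $i\notin I(F)$. The new type has weight $|I(F)|+1\le w(F)$, and any rectangle fitting a member of $F$ fits it.

The number of types decreases at each step, so we end with a separated collection $\CA$ of total weight at most $k$. The set $J=\bigcup_{a\in\CA}I_a$ has at most $k-|\CA|\le k-1$ elements. Label each tile by the type into which its shape was merged, and apply Theorem~\ref{thm:rigid}.
\end{proof}

Theorem~\ref{thm:walls} follows from Lemma~\ref{lem:coherent}, Proposition~\ref{prop:regular} and Corollary~\ref{cor:directions}.

\begin{example*}
Regularity cannot be dropped from Theorem~\ref{thm:rigid}. Let $\beta=\sqrt2$. A square of side $1+\beta$ is tiled by a central square of side $\beta-1$, surrounded by a pinwheel of two $1\times\beta$ and two $\beta\times1$ rectangles. The pinwheel can be replaced by its mirror image. Now take the three rectangles
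\[
1\times\beta\times1,\qquad\beta\times1\times1,\qquad(\beta-1)\times(\beta-1)\times\beta
\]
in $\R^3$, which form a separated collection. Tile the plane periodically by the large squares, and stack the corresponding three-dimensional tiles over each piece. The pinwheels in the unit layers can be reflected independently, so these tilings admit local rearrangements and carry positive entropy. They are not regular, since the sections that omit the third tile have holes at the central squares.
\end{example*}

\section{Entropy and the proof of Theorem~\ref{thm:main}}\label{sec:entropy}

\subsection{Counting patterns in a rigid direction}
Let $\CT$ be a reduced set of $k\le d$ rectangles. Let $J$ be given by Corollary~\ref{cor:directions}, and fix a direction $i\notin J$. Choose an integer $q\ge1$ such that $\delta=1/q$ is less than every side length. For $y\in Y_\CT$ and $v\in\Z^d$, let $\varepsilon_v(y)=1$ if the tile $\tau$ containing $v$ has $\tau_i^->v_i-\delta$, and let $\varepsilon_v(y)=0$ otherwise.

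By Corollary~\ref{cor:directions}, the values of $\varepsilon_v$ in a cube are determined by the tiles on its boundary. These tiles can be placed in uncountably many ways, but we show that only the order of finitely many coordinates matters.

\begin{prop}\label{prop:count}
As $y$ ranges over the regular tilings in $Y_\CT$, the array $(\varepsilon_v(y))_{v\in\{0,\dots,L\}^d}$ takes at most $\exp(O(L^{d-1}\log L))$ values.
\end{prop}

\begin{proof}
Let $Q=[0,L]^d$, and call a tile a \emph{boundary tile} if it meets $\partial Q$. There is an integer $C$, depending only on $\CT$, such that a tiling has at most $CL^{d-1}$ boundary tiles and a segment in $Q$ parallel to an axis meets at most $CL$ tiles. Let $G_m$ be the set of sums of at most $CL$ elements of $\Lambda_m$, allowing repetitions and the empty sum. Then $|G_m|\le(CL+1)^k$.

Given $y$, enumerate its boundary tiles and let $p^1,\dots,p^n$ be their lower corners. From any tile meeting $Q$, follow a line in direction $m$ down to the face $x_m=0$ of $Q$. This shows that the $m$-side of the tile has the form
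\begin{equation}\label{eq:side}
[\,p^j_m+\gamma,\ p^j_m+\gamma')\qquad\text{with }1\le j\le n\text{ and }\gamma,\gamma'\in G_m .
\end{equation}
The \emph{record} of $y$ consists of $n$, the list of shapes of the boundary tiles, and for each $m$ the relative order, including equalities, of the indexed family of numbers
\[
p^j_m+\gamma\quad(1\le j\le n,\ \gamma\in G_m),\qquad \ell\delta\quad(-1\le\ell\le qL).
\]

For given $n$ and $m$, this order is specified by the signs of $M=L^{O(1)}$ fixed affine functions of $(p^1_m,\dots,p^n_m)\in\R^n$. Now $M$ affine functions on $\R^n$ realize at most $(2M+1)^n$ sign vectors. This follows by induction, as a new hyperplane divides each cell that it cuts into three, and distinct cut cells give distinct cells of an arrangement in dimension $n-1$. Since $n\le CL^{d-1}$, there are at most $\exp(O(L^{d-1}\log L))$ records.

It remains to show that regular tilings $y$ and $\tilde y$ with the same record have the same array. For each $m$ there is an increasing homeomorphism $g_m$ of $\R$ that fixes the points $\ell\delta$ listed above and sends $\tilde p^{\,j}_m+\gamma$ to $p^j_m+\gamma$, for all $j$ and all $\gamma\in G_m$. Let $g=g_1\times\dots\times g_d$, so that $g(Q)=Q$. By \eqref{eq:side}, $g$ maps each tile of $\tilde y$ meeting $Q$ onto a translate of itself. It also maps the boundary tiles of $\tilde y$ onto those of $y$.

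In any tiling, the union of the tiles meeting $Q$ is the union of $Q$ with the boundary tiles. We may therefore replace the tiles of $y$ meeting $Q$ by the images under $g$ of the tiles of $\tilde y$ meeting $Q$. The result is a tiling $y'\in Y_\CT$ that differs from $y$ in finitely many tiles. Let $v\in\{0,\dots,L\}^d$. By Corollary~\ref{cor:directions}, $\varepsilon_v(y)=\varepsilon_v(y')$. Since $g$ fixes $v$ and $g_i$ fixes $v_i-\delta$, we also have $\varepsilon_v(y')=\varepsilon_v(\tilde y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that an action of completely positive entropy is $\CT$-tileable, with $|\CT|\le d$. The image measure $\nu$ on $Y_\CT$ then has completely positive entropy too.

In particular, $\nu$ is ergodic in every direction. For suppose that a set is invariant under the translations parallel to $v$, and take a lattice having $v$ as a basis vector. The partition into this set and its complement has at most $2^{L^{d-1}}$ names over a lattice cube of side $L$. It thus has entropy zero, and so is trivial.

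By Lemma~\ref{lem:parallel}, after discarding the rectangles that almost surely do not occur and choosing new orthonormal coordinates, we may assume that all rectangles are parallel to the axes. Subdividing as in Section~\ref{subsec:reduction} passes to a further factor, so we may also assume that $\CT$ is reduced. By Lemma~\ref{lem:coherent} and Proposition~\ref{prop:regular}, $\nu$-almost every tiling is regular.

Let $\mathcal P$ be the partition of $Y_\CT$ according to the value of $\varepsilon_0$. In a tile of $i$-length $\lambda$, the points within distance $\delta$ of the lower face in direction $i$ make up a proportion $\delta/\lambda$ of the volume. Averaging over large cubes gives
\[
0<\frac{\delta}{\max\Lambda_i}\le\nu(\varepsilon_0=1)\le\frac{\delta}{\min\Lambda_i}<1,
\]
so $\mathcal P$ is non-trivial. By Proposition~\ref{prop:count}, the join of the translates of $\mathcal P$ over $\{0,\dots,L\}^d$ has entropy $O(L^{d-1}\log L)=o(L^d)$. Hence $\mathcal P$ has entropy zero under $\Z^d$. This contradicts complete positivity of the entropy and proves the theorem.\qed

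\begin{thebibliography}{99}

\bibitem{Alpern} S.~Alpern, \emph{Generic properties of measure preserving homeomorphisms}, Lecture Notes in Math. 729, Springer, 1979, 16--27.

\bibitem{AK} W.~Ambrose and S.~Kakutani, \emph{Structure and continuity of measurable flows}, Duke Math. J. \textbf{9} (1942), 25--42.

\bibitem{CM} N.~Chandgotia and T.~Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, arXiv:1903.05716.

\bibitem{CT} N.~Chandgotia and A.~Thorat, \emph{Finitely dependent processes on subshifts}, with an appendix by J.~Greb\'ik, F.~Ku\v cer\'ak and A.~Thorat, arXiv:2605.02226.

\bibitem{Dehn} M.~Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. \textbf{57} (1903), 314--332.

\bibitem{Kenyon} R.~Kenyon, \emph{A note on tiling with integer-sided rectangles}, J. Combin. Theory Ser. A \textbf{74} (1996), 321--332.

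\bibitem{KQS} B.~Kra, A.~Quas and A.~\c Sahin, \emph{Rudolph's two step coding theorem and Alpern's lemma for $\R^d$ actions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4253--4285; arXiv:1210.5228.

\bibitem{LP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, arXiv:2103.15633.

\bibitem{Prikhodko} A.~A.~Prikhodko, \emph{Partitions of the phase space of a measure-preserving $\Z^d$-action into towers}, Math. Notes \textbf{65} (1999), 598--609.

\bibitem{R1} D.~J.~Rudolph, \emph{A two-valued step coding for ergodic flows}, Math. Z. \textbf{150} (1976), 201--220.

\bibitem{R2} D.~J.~Rudolph, \emph{Rectangular tilings of $\R^n$ and free $\R^n$-actions}, Lecture Notes in Math. 1342, Springer, 1988, 653--688.

\bibitem{Sahin} A.~\c Sahin, \emph{The $\Z^d$ Alpern multi-tower theorem for rectangles: a tiling approach}, arXiv:0801.2958.

\bibitem{Sl1} K.~Slutsky, \emph{Lebesgue orbit equivalence of multidimensional Borel flows}, arXiv:1504.00958.

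\bibitem{Sl2} K.~Slutsky, \emph{Regular cross sections of Borel flows}, arXiv:1507.02252.

\bibitem{Thurston} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\end{thebibliography}

\end{document}
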